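\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{The Dini threshold for semilinear damped wave equations\\ in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[ u_{tt}-\Delta u+u_t=|u|^{1+\frac2n}\mu(|u|) \]
with data in $(H^\sigma\cap L^1)\times(H^{\sigma-1}\cap L^1)$, $\sigma\ge1$. Here $\mu$ is a modulus of continuity, subject for $n\ge4$ to a growth bound at infinity. In every dimension $n$, if $\sigma\ge(n-1)(n-2)/8$, then all small data give global solutions if and only if $\mu$ satisfies the Dini condition. The bound on $\sigma$ is optimal. Below it the Fujita exponent is no longer critical, and we find the exponent which replaces it. In the non-Dini case we determine the asymptotics of the lifespan, including the constant.
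\end{abstract}

\section{Introduction}

Todorova and Yordanov \cite{TY} showed that small, compactly supported energy data for
\begin{equation}\label{power}
u_{tt}-\Delta u+u_t=|u|^r
\end{equation}
give global solutions if $r>1+2/n$ (with $r\le n/(n-2)$ for $n\ge3$), and that this fails for $1<r<1+2/n$. Zhang \cite{Z} proved blow-up at $r=1+2/n$, the exponent found by Fujita \cite{F} for the heat equation. Compact support can be replaced by weighted assumptions in all dimensions \cite{HKN,IT}, and by unweighted ones for $n\le5$ \cite{N}.

Ebert, Girardi and Reissig \cite{EGR} refined the scale of powers by considering
\begin{equation}\label{CP}
u_{tt}-\Delta u+u_t=h(u):=|u|^{p}\mu(|u|),\qquad u(0,x)=\phi(x),\quad u_t(0,x)=\psi(x),\qquad p:=1+\frac2n .
\end{equation}
\begin{defn}
A modulus of continuity is a continuous, concave, non-decreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $\mu>0$ on $(0,\infty)$. It satisfies the Dini condition if $\int_0^1\mu(\tau)\tau^{-1}d\tau<\infty$.
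\end{defn}
Put
\[ \A_\sigma=(H^\sigma\cap L^1)\times(H^{\sigma-1}\cap L^1),\qquad \Psi(T)=\int_1^T\mu(t^{-\frac n2})\,\frac{dt}t , \]
so that the Dini condition reads $\Psi(\infty)<\infty$. For $n=1,2$ it is proved in \cite{EGR} that the Dini condition, together with bounds on derivatives of $\mu$, gives global solutions for small data in $\A_{1+\lfloor n/2\rfloor}$. Blow-up is proved there for non-Dini $\mu$ and convex $h$. The existence result was extended to $n=3$ by Girardi \cite{G}, and to $n\le4$ by Tang and Duong \cite{TD}, who take data in $H^2\times H^1$ and in further potential spaces. Two-sided lifespan bounds in low dimensions, with unspecified constants, are given in \cite{CG,TD}. These works construct bounded solutions, and the loss of derivatives in the $L^q$ estimates restricts the dimension. We know of no result on the sufficiency of the Dini condition for $n\ge5$.
\smallskip

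{\it Our purpose is to settle the question in every dimension, and to find exactly which of the classes $\A_\sigma$ have the Dini condition as their threshold.}
\smallskip

Let $\kappa=1$ for $n\le3$ and $\kappa=\frac4{n(n-2)}$ for $n\ge4$, and let $P=p+\kappa$. Then $H^1\subset L^{2P}$. Throughout the paper we assume
\begin{equation}\label{growth}
\mu(\tau)\le C\tau^\kappa\qquad\text{for }\tau\ge1 .
\end{equation}
For $n\le3$ this follows from concavity. For $n\ge4$ it is the usual bound $h(u)\lesssim|u|^{n/(n-2)}$ for large $u$. It holds for every bounded $\mu$ and does not restrict $\mu$ near $0$. Under \eqref{growth}, data in $H^1\times L^2$ give a unique maximal solution $u\in C([0,T),H^1)\cap C^1([0,T),L^2)$, and we call $T$ its lifespan.

We shall work with the Wiener amalgam norms (see \cite{FS})
\[ \|f\|_{q,r}=\Big\|\big(\|f\|_{L^r(Q_k)}\big)_{k\in\mathbb Z^n}\Big\|_{\ell^q},\qquad Q_k=k+[0,1)^n . \]
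Let $\B$ be the space of data with finite norm $\|\phi\|_{1,2}+\|\nabla\phi\|_{1,2}+\|\psi\|_{1,2}$. It contains all energy data with $\jap{x}^\alpha(\phi,\nabla\phi,\psi)\in L^2$ for some $\alpha>n/2$. Finally, set
\[ \sigma_n=\frac{(n-1)(n-2)}8 . \]

\begin{thm}\label{T1}
Let $n\ge1$. Let $\A=\A_\sigma$ with $\sigma\ge\max\{1,\sigma_n\}$, or let $\A=\B$. If $\mu$ satisfies the Dini condition and $\|(\phi,\psi)\|_\A$ is sufficiently small, then the solution to \eqref{CP} is global, and
\begin{align*}
\|u(t)\|_{L^q}&\le C(1+t)^{-\frac n2(1-\frac1q)}\|(\phi,\psi)\|_\A, && p\le q\le 2P,\\
\|\nabla^ku(t)\|_{L^2}&\le C(1+t)^{-\frac{n+2k}4}\|(\phi,\psi)\|_\A, && k=0,1 .
\end{align*}
\end{thm}

In particular, for $n\le4$ data in $(H^1\cap L^1)\times(L^2\cap L^1)$ suffice. The converse holds without convexity of $h$, and it can be made quantitative.

\begin{thm}\label{T2}
Let $n\ge1$, suppose that $\mu$ does not satisfy the Dini condition, and write $M=\int_{\R^n}(\phi+\psi)\,dx$.
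\begin{itemize}
\item[(i)] If $(\phi,\psi)\in\A_1$ is not zero and $M\ge0$, then the lifespan is finite.
\item[(ii)] If $(\phi,\psi)\in\A$, with $\A$ as in Theorem \ref{T1}, and $M>0$, then the lifespan $T_\e$ for the data $(\e\phi,\e\psi)$ satisfies
\[ \lim_{\e\to0}\e^{\frac2n}\,\Psi(T_\e)=2\pi n\Big(1+\frac2n\Big)^{\frac n2}M^{-\frac2n}. \]
\end{itemize}
\end{thm}

\begin{ex}
If $\mu(\tau)=(\log\frac1\tau)^{-1}$ near $0$, then $\e^{2/n}\log\log T_\e\to\pi n^2p^{n/2}M^{-2/n}$. The proofs never use $\mu(0)=0$, so $\mu\equiv1$ is also allowed. For \eqref{power} with $r=p$ we obtain $\e^{2/n}\log T_\e\to2\pi np^{n/2}M^{-2/n}$, which sharpens the known relation $\log T_\e\approx\e^{-2/n}$ (see \cite{IS,LZ}).
\end{ex}

Our last result shows that $\sigma_n$ cannot be lowered. Define $q_*$ and $p_*>1$ by
\begin{equation}\label{pstar}
q_*=\frac{2(2\sigma+n-1)}{4\sigma+n-1},\qquad p_*(p_*-1)=\frac{2q_*}n .
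\end{equation}
Then $q_*<2$, and each of the inequalities $q_*>p$ and $p_*>p$ is equivalent to $\sigma<\sigma_n$.

\begin{thm}\label{T3}
Let $n\ge5$ and $1\le\sigma<\sigma_n$.
\begin{itemize}
\item[(i)] If $\mu(\tau)=O(\tau^{p_*-p})$ as $\tau\to0$, then all sufficiently small data in $\A_\sigma$ give global solutions.
\item[(ii)] If $\mu(\tau)/\tau^{p_*-p}\to\infty$ as $\tau\to0$, then there are data $(\phi,0)$, with $\phi\in C_c^\infty(\R^n)$ and arbitrarily small $\A_\sigma$ norm, whose lifespan is finite.
\end{itemize}
\end{thm}

\begin{ex}
The Dini modulus $\mu(\tau)=(\log\frac1\tau)^{-2}$ (for small $\tau$) falls under (ii). Now $1+\lfloor n/2\rfloor\ge\sigma_n$ holds exactly for $n\le7$. Hence, in the class $\A_{1+\lfloor n/2\rfloor}$ used in \cite{EGR}, the Dini condition is the threshold for $n\le7$, and it is \emph{not} sufficient for any $n\ge8$.
\end{ex}

\begin{ex}
Consider \eqref{power} with $p<r\le n/(n-2)$, $n\ge5$, and data in $(H^1\cap L^1)\times(L^2\cap L^1)$. All small data give global solutions if and only if $r(r-1)\ge\frac{4(n+1)}{n(n+3)}$. For $n=5$ the critical exponent is $1.4219\ldots$ instead of $1.4$.
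\end{ex}

\begin{rem}
The amalgam norms remove the loss of derivatives from the nonlinear iteration, because waves travel only a bounded distance in bounded time. The loss survives in the linear evolution of the data, which in general lies only in $L^{q_*}$. The nonlinearity then acts as a source in $L^{q_*/p_*}$, and \eqref{pstar} says that this space is scaling critical for the heat equation with power $p_*$.

We do not claim that the solutions are bounded. Theorem \ref{T3} leaves open those $\mu$ for which $\mu(\tau)/\tau^{p_*-p}$ is unbounded without tending to infinity.
\end{rem}

\section{Global existence for small data}\label{S2}

The norm $\|f\|_{q,r}$ is non-increasing in $q$, non-decreasing in $r$ and log-convex in $1/q$. Moreover, $\|f\|_{q,q}=\|f\|_{L^q}$ and $\||f|^\alpha\|_{q,r}=\|f\|_{\alpha q,\alpha r}^\alpha$. Sobolev's and Young's inequalities, applied cube by cube, give
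\begin{equation}\label{SY}
\|f\|_{q,2P}\lesssim\|f\|_{q,2}+\|\nabla f\|_{q,2},\qquad \|f*g\|_{q,r}\lesssim\|f\|_{q',r'}\|g\|_{q'',r''},
\end{equation}
where $1+\frac1q=\frac1{q'}+\frac1{q''}$ and $1+\frac1r=\frac1{r'}+\frac1{r''}$.

Let $S(t)$ be the Fourier multiplier with symbol
\[ \widehat S(t,\xi)=e^{-t/2}\,\frac{\sin\big(t\sqrt{|\xi|^2-1/4}\big)}{\sqrt{|\xi|^2-1/4}} . \]
Solutions to \eqref{CP} are the fixed points of
\[ \cN u=u^{lin}+\int_0^tS(t-s)h(u(s))\,ds,\qquad u^{lin}=S(t)(\phi+\psi)+\partial_tS(t)\phi . \]
Fix a smooth radial $\chi$, supported in $|\xi|\le\frac14$ and equal to $1$ for $|\xi|\le\frac18$. As in \cite{N,IIOW}, write $S=S_0+S_1$, with symbols $\chi\widehat S$ and $(1-\chi)\widehat S$.

\begin{lem}\label{Llin}
For $1\le r\le q\le\infty$, $j,k\in\{0,1\}$ and some $c>0$,
\begin{gather}
\|\partial_t^j\nabla^kS_0(t)f\|_{q,\infty}\lesssim(1+t)^{-\frac n2(\frac1r-\frac1q)-j-\frac k2}\|f\|_{r,1},\label{low}\\
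\|S_1(t)f\|_{q,2}+\|\nabla S_1(t)f\|_{q,2}+\|\partial_tS_1(t)f\|_{q,2}\lesssim e^{-ct}\|f\|_{q,2}.\label{high}
\end{gather}
\end{lem}
\begin{proof}
For $|\xi|\le\frac14$ we have $\widehat S=(e^{t\nu_+}-e^{t\nu_-})/(\nu_+-\nu_-)$, where $\nu_\pm=-\frac12\pm\sqrt{1/4-|\xi|^2}$. Here $\nu_-\le-\frac12$ and $-2|\xi|^2\le\nu_+\le-|\xi|^2$. Hence
\[ |\partial_\xi^\alpha(\chi\,\xi^\beta\partial_t^j\widehat S)|\lesssim(1+t)^{\frac{|\alpha|-|\beta|}2-j}e^{-t|\xi|^2/2}. \]
Integration by parts bounds the kernel of $\partial_t^j\nabla^kS_0(t)$ by
\begin{equation}\label{kernel}
C(1+t)^{-\frac{n+k}2-j}\big(1+|x|/\sqrt{1+t}\big)^{-n-1},
\end{equation}
and \eqref{low} follows from \eqref{SY}.

Let $\Theta$ be a multiplier whose derivatives of order at most $n+1$ are bounded by $1$. If $f$ is supported in $Q_k$, Plancherel's theorem gives $\|\jap{x-k}^{n+1}\Theta f\|_{L^2}\lesssim\|f\|_{L^2}$. So $\|\Theta f\|_{L^2(Q_l)}\lesssim\jap{l-k}^{-n-1}\|f\|_{L^2}$, and $\Theta$ is bounded for every norm $\|\cdot\|_{q,2}$. All $\xi$-derivatives of
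\[ \Theta_1=(1-\chi)(\widehat S+\partial_t\widehat S),\qquad \Theta_2=(1-\chi)\jap\xi\widehat S \]
are $O(e^{-ct})$, uniformly in $\xi$. Indeed, $\widehat S$ is an entire function of $|\xi|^2$, the real parts of $\nu_\pm$ are at most $-\frac1{64}$ for $|\xi|\ge\frac18$, and differentiation produces only powers of $t$. This proves \eqref{high}.
\end{proof}

We prove Theorems \ref{T1} and \ref{T3}(i) together, distinguishing two cases.
\begin{itemize}
\item[] \emph{Case I:} $\A$ is as in Theorem \ref{T1} and $\mu$ is arbitrary. Put $a=p$ and $m=1$.
\item[] \emph{Case II:} $\A=\A_\sigma$ and $\mu$ are as in Theorem \ref{T3}(i). Put $a=p_*$ and $m=q_*/p_*>1$.
\end{itemize}
In both cases $\gamma:=\frac n{2m}=\frac1{a-1}$. If $\A=\A_\sigma$, then $\bar q:=am$ satisfies
\begin{equation}\label{qbar}
(n-1)\Big(\frac1{\bar q}-\frac12\Big)\le2\sigma\Big(1-\frac1{\bar q}\Big).
\end{equation}
In Case I this is the condition $\sigma\ge\sigma_n$, and in Case II it is an equality. The high frequency part of $u^{lin}$ is
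\[ z(t)=\Theta_1(t)\phi+\Theta_2(t)\jap\nabla^{-1}\psi . \]

To estimate $z$ we use two known inequalities. Let $1<q<2$. The estimate of Miyachi \cite{Mi} and Peral \cite{Pe}, rescaled in $t$, states that
\begin{equation}\label{MP}
\|e^{\pm it|\nabla|}f\|_{L^q}\lesssim(1+t)^\beta\|\jap\nabla^\beta f\|_{L^q},\qquad\beta=(n-1)\Big(\frac1q-\frac12\Big).
\end{equation}
The Gagliardo--Nirenberg inequality \cite[Theorem 1]{BM} gives
\begin{equation}\label{GN}
\|\jap\nabla^{\theta\sigma}f\|_{L^q}\lesssim\|f\|_{W^{\theta\sigma,q}}\lesssim\|f\|_{L^1}^{1-\theta}\|f\|_{H^\sigma}^\theta,\qquad\theta=2\Big(1-\frac1q\Big).
\end{equation}
Here $W^{s,q}$ is the Sobolev--Slobodeckij space, and the first inequality is the standard embedding for $q\le2$. The exceptional cases in \cite{BM} arise only when the space of higher order is based on $L^1$.

\begin{lem}\label{Lz}
Let $b=1$ in Case I. In Case II let $b\in(1,m)$ be sufficiently close to $m$; in particular $ab>m$. Put $q_1=ab$. Then, for $\bar q\le q\le2P$,
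\[ \|z(t)\|_{H^1}+\|z(t)\|_{L^q}+\|z(t)\|_{pq_1,2p}+\|z(t)\|_{Pq_1,2P}\lesssim e^{-ct}\|(\phi,\psi)\|_\A . \]
\end{lem}
\begin{proof}
Normalize $\|(\phi,\psi)\|_\A=1$. By \eqref{high} and \eqref{SY}, $\|z\|_{H^1}+\|z\|_{2,2P}\lesssim e^{-ct}$. This suffices if $n\le2$, since then $q_1=\bar q\ge2$. If $\A=\B$, we get in the same way $\|z\|_{1,2P}\lesssim e^{-ct}$, which again suffices.

So let $\A=\A_\sigma$ and $n\ge3$, whence $\bar q<2$. Both $\phi$ and $\jap\nabla^{-1}\psi$ lie in $L^1\cap H^\sigma$. It is therefore enough to estimate $\Theta f$ for $\Theta\in\{\Theta_1,\Theta_2\}$ and $\|f\|_{L^1\cap H^\sigma}\le1$.

The function $\sqrt{|\xi|^2-1/4}-|\xi|$ is a symbol of order $-1$ for $|\xi|\ge1$. Thus $\Theta=\Theta_0+e^{it|\xi|}\Theta_++e^{-it|\xi|}\Theta_-$, where $\Theta_0$ and $\Theta_\pm$ satisfy Mikhlin's condition with constants $O(e^{-ct})$. By \eqref{MP}, \eqref{qbar} and \eqref{GN} we get $\|\Theta f\|_{L^{\bar q}}\lesssim e^{-ct}$. Interpolation with $L^{2P}$ gives the $L^q$ bounds.

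Next let $\alpha\in\{p,P\}$ and $Q=\alpha q_1$. If $Q\ge2$, the bound for $\|z\|_{Q,2\alpha}$ follows from the one for $\|z\|_{2,2P}$. Otherwise take an inhomogeneous Littlewood--Paley decomposition $f=\sum f_\lambda$, $\lambda=1,2,4,\dots$. For a Schwartz function $k$ and $\lambda\ge1$ we have $\|\lambda^nk(\lambda\cdot)\|_{1,r}\lesssim\lambda^{n-n/r}$. Hence \eqref{SY} yields
\[ \|f_\lambda\|_{1,2}\lesssim\lambda^{\frac n2},\qquad\|\Theta f_\lambda\|_{Q,2\alpha}\lesssim\lambda^{\frac n2-\frac n{2\alpha}}\|\Theta f_\lambda\|_{Q,2}\lesssim e^{-ct}\lambda^{\frac n2-\frac n{2\alpha}}\|f_\lambda\|_{Q,2}. \]
Interpolating the first bound with $\|f_\lambda\|_{2,2}\lesssim\lambda^{-\sigma}$, we find
\[ \|\Theta f_\lambda\|_{Q,2\alpha}\lesssim e^{-ct}\lambda^{E(q_1)},\qquad E(q)=\frac n\alpha\Big(\frac1q-\frac12\Big)-2\sigma\Big(1-\frac1{\alpha q}\Big). \]
By \eqref{qbar}, $E(\bar q)\le(\frac n\alpha-n+1)(\frac1{\bar q}-\frac12)$. This is negative, because $\alpha\ge p>\frac n{n-1}$ for $n\ge3$. So $E(q_1)<0$ for our choice of $b$, and we can sum over $\lambda$.
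\end{proof}

We turn to the nonlinearity. Concavity gives $\mu(2\tau)\le2\mu(\tau)$, and $\tau\mu'(\tau)\le\mu(\tau)$ almost everywhere. Together with \eqref{growth} this implies
\begin{equation}\label{hprop}
h(z+v)\lesssim h(z)+h(v),\qquad h(u)\lesssim|u|^p+|u|^P,\qquad|h'(u)|\lesssim1+|u|^{P-1}.
\end{equation}
Since $u$ need not be bounded, we cannot estimate $\mu(|u|)$ by $\mu(\|u\|_{L^\infty})$. In Case I we use instead
\[ \rho=(1+t)^{-\frac n2},\qquad\omega(t)=\rho^\kappa\Big(1+\int_\rho^1\mu(y)y^{-\kappa-1}dy\Big). \]
The function $\omega$ is bounded, and Fubini's theorem shows that
\begin{equation}\label{omega}
\int_0^T\frac{\omega(t)}{1+t}\,dt\lesssim1+\Psi(T),\qquad T\ge1 .
\end{equation}
We also have
\begin{equation}\label{mu}
\mu(\tau)\lesssim\omega(t)(\tau/\rho)^\kappa\qquad\text{for }\tau\ge\rho .
\end{equation}
For $\tau\ge1$ this follows from \eqref{growth}, and for $\tau\le1$ from $\mu(\tau)\tau^{-\kappa}\lesssim\int_\tau^{2\tau}\mu(y)y^{-\kappa-1}dy$. In Case II put $\omega\equiv1$. Then in both cases
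\begin{equation}\label{hmaj}
h(u)\lesssim\omega(t)\big(|u|^a+(1+t)^{\gamma\kappa}|u|^{a+\kappa}\big)\qquad\text{for all }u\in\R,\ t\ge0 .
\end{equation}
We measure $v=u-z$ in the norm
\[ \|v\|_{X(T)}=\sup_{0\le t\le T}\ \sup_{q_1\le q\le\infty}(1+t)^{\gamma-\frac n{2q}}\|v(t)\|_{q,2P}. \]

\begin{prop}\label{P}
Let $u\in C([0,T],H^1)$, and suppose that $\|(\phi,\psi)\|_\A\le N$ and $\|u-z\|_{X(T)}\le N$, where $N\le1$. Then, with constants independent of $T$,
\begin{gather}
\Big\|\int_0^tS_1(t-s)h(u(s))\,ds\Big\|_{X(T)}\lesssim N^p,\label{P1}\\
\|\cN u-z\|_{X(T)}\le C_0\big(\|(\phi,\psi)\|_\A+N^p+D\big).\label{P2}
\end{gather}
Here $D=0$ in Case II. In Case I, $D=\int_0^T\|h(u(t))\|_{L^1}dt$ and
\begin{equation}\label{P3}
\|h(u(t))\|_{L^1}\lesssim N^p\,\frac{\omega(t)}{1+t}.
\end{equation}
\end{prop}
\begin{proof}
Let $v=u-z$ and $q_1\le q\le\infty$. By \eqref{hprop}, $h(u)$ is the sum of two terms bounded by $Ch(z)$ and $Ch(v)$. We have $(a+\kappa)m\le2P$; in Case II this holds because $m<am<2$. Lemma \ref{Lz}, \eqref{hprop}, and \eqref{hmaj} used with $t=0$, give
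\begin{equation}\label{hz}
\|h(z(t))\|_{q_1,2}+\|h(z(t))\|_{L^m}\lesssim N^pe^{-ct}.
\end{equation}
Since $q_1\ge m$, the exponent $-\gamma+\frac n{2q}$ is not positive. Therefore
\[ \|h(v(t))\|_{q,2}\lesssim\|v(t)\|_{q,2P}^p+\|v(t)\|_{q,2P}^P\lesssim N^p(1+t)^{-\gamma+\frac n{2q}}. \]
Now \eqref{P1} follows from \eqref{high} and \eqref{SY}.

For $b\le r\le\infty$, \eqref{hmaj} and the identity $a\gamma=1+\gamma$ yield
\begin{equation}\label{hv}
\|h(v(t))\|_{r,1}\lesssim\omega(t)\big(\|v\|_{ar,2P}^a+(1+t)^{\gamma\kappa}\|v\|_{(a+\kappa)r,2P}^{a+\kappa}\big)\lesssim N^p\omega(t)(1+t)^{-1-\gamma+\frac n{2r}}.
\end{equation}
In Case I, \eqref{hz} and \eqref{hv} with $r=1$ give \eqref{P3}, since $\omega\ge\rho^\kappa$.

It remains to bound the terms containing $S_0$ in the norm $\|\cdot\|_{q,\infty}$ by $(1+t)^{-\gamma+\frac n{2q}}$ times the right-hand side of \eqref{P2}. We use \eqref{low}. For the data we take $r=1$ and recall that $\gamma\le\frac n2$. For the term bounded by $h(z)$ we take $r=m$ and use \eqref{hz}. For the term bounded by $h(v)$ and $s\in[t/2,t]$ we take $r=q$ and use \eqref{hv}. For this term and $s\in[0,t/2]$ we take $r=b$. In Case I the result is at most $C(1+t)^{-\frac n2+\frac n{2q}}D$. In Case II we have $\frac n{2b}>\gamma$, and the result is at most
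\[ CN^p(1+t)^{-\frac n{2b}+\frac n{2q}}\int_0^{t/2}(1+s)^{-1-\gamma+\frac n{2b}}ds\lesssim N^p(1+t)^{-\gamma+\frac n{2q}}.\qedhere \]
\end{proof}

No difference estimates in $X(T)$ are needed, by the following standard device.

\begin{lem}\label{Lit}
Let $T<\infty$, $u_0\in C([0,T],H^1)$ and $u_{j+1}=\cN u_j$. If $\|u_j(t)\|_{\infty,2P}$ is bounded uniformly in $j$ and $t\le T$, then the lifespan exceeds $T$ and $u_j\to u$ in $C([0,T],H^1)$. Uniform bounds for amalgam norms with local exponent $2P$ pass to the limit.
\end{lem}
\begin{proof}
By \eqref{hprop}, H\"older's inequality on each cube and \eqref{SY},
\[ \|h(u)-h(\tilde u)\|_{L^2}\lesssim(1+\|u\|_{\infty,2P}+\|\tilde u\|_{\infty,2P})^{P-1}\|u-\tilde u\|_{H^1}. \]
Thus $\|(u_{j+1}-u_j)(t)\|_{H^1}\le C_T\int_0^t\|(u_j-u_{j-1})(s)\|_{H^1}ds$, and the iterates converge to a solution on $[0,T]$. The last statement is Fatou's lemma.
\end{proof}

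\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}(i)]
Take $u_0=z$ and $N=2C_0\|(\phi,\psi)\|_\A$, where we may assume $C_0\ge1$. In Case I, \eqref{P3}, \eqref{omega} and the Dini condition give $D\lesssim N^p$ uniformly in $T$. So in both cases, if $N$ is small, \eqref{P2} shows by induction that $\|u_j-z\|_{X(T)}\le N$ for all $j$ and $T$. By Lemmas \ref{Lz} and \ref{Lit}, the solution is global and obeys the same bound.

In Case I this gives the stated $L^q$ estimates. Consequently $\|h(u(t))\|_{L^2}\lesssim N^p(1+t)^{-1-n/4}$ and $\int_0^\infty\|h(u)\|_{L^1}dt\lesssim N^p$. The estimates for $\nabla^ku$ now follow from Lemma \ref{Llin} with $q=2$, taking $r=1$ on $[0,t/2]$ and $r=2$ on $[t/2,t]$.
\end{proof}

\section{Non-existence by test functions}\label{S3}

We use the test functions of Ikeda and Sobajima \cite{IS}, as in \cite{EGR}. Jensen's inequality is replaced by
\begin{equation}\label{young}
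w\le\tau+\frac{\tau}{h(\tau)}\,h(w),\qquad w\ge0,\ \tau>0,
\end{equation}
which holds because $h(\tau)/\tau$ is increasing. We also note that, for $1\le T_1\le T_2\le\infty$ and $c>0$,
\begin{equation}\label{shift}
\int_{T_1}^{T_2}\mu(ct^{-\frac n2})\,\frac{dt}t\ge\Psi(T_2)-\Psi(T_1)-\frac2n\mu(1)|\log c| .
\end{equation}
For $c\ge1$ this follows from monotonicity, and for $c<1$ from the substitution $t'=c^{-2/n}t$.

Let $u$ be a solution with data in $\A_1$ and lifespan $T$. Fix a smooth non-increasing $\zeta$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. For $1\le R<T$ put
\[ \zeta_R(t,x)=\zeta\Big(\frac{t+|x|^2}R\Big)^{n+2},\qquad E_R=\Big\{(t,x):t\ge0,\ \frac R2\le t+|x|^2\le R\Big\}, \]
\[ I(R)=\int_0^\infty\!\!\int_{\R^n}h(u)\zeta_R,\qquad y(R)=\iint_{E_R}h(u)\zeta_R,\qquad J(R)=\int_{\R^n}\big((\phi+\psi)\zeta_R-\phi\,\partial_t\zeta_R\big)\big|_{t=0}. \]
Then $I$ is non-decreasing, $y\le I$, $|J|\lesssim\|\phi\|_{L^1}+\|\psi\|_{L^1}$, and $J(R)\to\int(\phi+\psi)$ as $R\to\infty$. Integration by parts gives
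\[ I(R)+J(R)=\iint u\,(\partial_t^2-\Delta-\partial_t)\zeta_R\lesssim\frac1R\iint_{E_R}|u|\,\zeta_R^{1/p}. \]
We apply \eqref{young} to $w=|u|\zeta_R^{1/p}$. Since $h(w)\le h(u)\zeta_R$ and $|E_R|\lesssim R^{1+n/2}$, we obtain
\begin{equation}\label{test}
I(R)+J(R)\le C_1R^{\frac n2}\tau+\frac{C_1\tau}{R\,h(\tau)}\,y(R)\qquad\text{for every }\tau>0,
\end{equation}
where $C_1$ depends only on $n$ and $\zeta$.

\begin{lem}\label{Ltest}
Suppose that $1\le R_0<T$ and that $\frac12I(R)+J(R)\ge d>0$ for $R_0\le R<T$. Then
\[ \Psi(T)\le\Psi(R_0)+C\big(d^{-\frac2n}+1+|\log d|\big), \]
with $C$ depending only on $n$ and $\mu$.
\end{lem}
\begin{proof}
A point $(t,x)$ belongs to $E_r$ only if $t+|x|^2\le r\le2(t+|x|^2)$, and $\zeta_r\le\zeta_R$ for $r\le R$. Hence $\int_{R_0}^Ry(r)r^{-1}dr\le I(R)\log2$. The function $Z(R)=d+\frac12\int_{R_0}^Ry(r)r^{-1}dr$ therefore satisfies $d\le Z\le I+J$ and $2RZ'=y$. Choosing $\tau=Z/(2C_1R^{n/2})$ in \eqref{test}, we get
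\[ Z'\ge\tfrac12R^{\frac n2}h(\tau)\ge c\,Z^pR^{-1}\mu(cdR^{-\frac n2}). \]
Now divide by $Z^p$, integrate over $[R_0,T)$ and use \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Suppose that $T=\infty$. Since $u\not\equiv0$, we have $I(R_1)>0$ for some $R_1$. As $J(R)\to M\ge0$, Lemma \ref{Ltest} applies with $d=I(R_1)/4$ and a large $R_0$. It gives $\Psi(\infty)<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Fix $\e\in(0,1]$. For a large integer $\lambda$, let $g$ and $U$ be the periodic functions of Lemma \ref{Lpat} in the Appendix, with $k_0\ge\sigma$. Take $\vartheta\in C_c^\infty(\R^n)$ equal to $1$ on the unit ball, and put
\[ A=\lambda^{-2\sigma-\frac{n-1}2},\qquad L=\lambda^{\frac{2\sigma+n-1}n},\qquad\phi(x)=\e A\,\vartheta(x/L)\,g(x),\qquad\psi=0 . \]
Summing over period cells, and interpolating between integer orders, we find
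\[ \|\phi\|_{L^1}\lesssim\e AL^n\lambda^{-\frac{n-1}2}=\e,\qquad\|\phi\|_{H^\sigma}\lesssim\e AL^{\frac n2}\lambda^\sigma=\e, \]
uniformly in $\lambda$. We show that the lifespan is at most $R:=4L^2$ once $\lambda$ is large. Suppose that this fails for arbitrarily large $\lambda$.

We have $\|\phi\|_{\infty,2}+\|\nabla\phi\|_{\infty,2}\lesssim A\lambda$, and $A\lambda\to0$. For $t\le1$, Lemma \ref{Llin} and \eqref{SY} give $\|u^{lin}(t)\|_{\infty,2P}\lesssim A\lambda$ and $\|S(t)f\|_{\infty,2P}\lesssim\|f\|_{\infty,2}$. By \eqref{hprop}, the iterates starting from $u^{lin}$ are bounded by $CA\lambda$ in this norm on $[0,1]$. Lemma \ref{Lit} then yields
\[ \sup_{t\le1}\|u(t)-u^{lin}(t)\|_{\infty,2P}\lesssim(A\lambda)^p=A\lambda^{\frac{3-4\sigma}n}=o(A). \]
By finite speed of propagation, $u^{lin}=\e AU$ for $t\le1$ and $|x|\le L-1$. This ball contains at least $cL^n$ period cells $Q$, and on each of them $\int_{1/2}^1\int_Q|u|\ge c\e A$. We integrate \eqref{young} with $w=|u|$ and $\tau=c'\e A$, where $c'$ is small, and get $\int_{1/2}^1\int_Qh(u)\gtrsim h(c'\e A)$. Now $h(\tau)\ge\tau^{p_*}$ for small $\tau$, and $A=L^{-n/q_*}$. Summing over the cells and using \eqref{pstar}, we arrive at
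\begin{equation}\label{lowerI}
I(R)\ge c_\e L^nA^{p_*}=c_\e L^{n-\frac2{p_*-1}}.
\end{equation}
The last exponent is positive because $p_*>p$.

On the other hand, choose $\tau$ in \eqref{test} so that $h(\tau)/\tau=2C_1/R$. The hypothesis on $\mu$ gives $\tau=o(R^{-1/(p_*-1)})$ as $R\to\infty$. Since $y\le I$, it follows that
\[ I(R)\le2C_1R^{\frac n2}\tau+2|J(R)|=o\big(L^{n-\frac2{p_*-1}}\big)+O(1). \]
This contradicts \eqref{lowerI}.
\end{proof}

\section{Asymptotics of the lifespan}

In this section we prove Theorem \ref{T2}(ii). We are in Case I, with data $(\e\phi,\e\psi)$. The heat kernel $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ satisfies
\[ \|G_t\|_{L^p}^p=\frac{c_n}t,\qquad c_n=\frac1{4\pi p^{n/2}}, \]
and the asserted limit is $\Lambda:=\frac n{2c_n}M^{-2/n}$. Note that $\frac n2(1-\frac1p)=\frac1p$. Fix $\theta\in(0,1)$ and define $T=T(\e)$ by
\[ \e^{\frac2n}\Psi(T)=\theta\Lambda . \]
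Then $T\to\infty$ as $\e\to0$.

\begin{lem}\label{Lgauss}
Let $N\ge\|(\phi,\psi)\|_\A$, $\delta\in(0,\frac12]$ and $\eta>0$. There are $t_0\ge1$ and $\e_0>0$ with the following property. If $\e\le\e_0$, $u\in C([0,T],H^1)$ and $\|u-z\|_{X(T)}\le N\e$, then for $t_0\le t\le T$
\[ \|\cN u(t)-V(t)\|_{L^p}\le\eta\,\e\,t^{-\frac1p},\qquad\text{where }V(t)=\e MG_t+\int_0^{\delta t}G_{t-s}*h(u(s))\,ds . \]
\end{lem}
\begin{proof}
Let $\Gamma_t$ be the kernel of $S_0(t)$. Dominated convergence in the Fourier integral shows that $t^{n/2}\Gamma_t(\sqrt t\,x)\to G_1(x)$ as $t\to\infty$. By \eqref{kernel} the convergence holds in $L^p$, so $\|\Gamma_t-G_t\|_{L^p}=o(t^{-1/p})$. For $f\in L^1$ we also have the standard relation $\|G_t*f-G_t\int f\|_{L^p}=o(t^{-1/p})$. Together with Lemmas \ref{Llin} and \ref{Lz}, this gives $\|u^{lin}-\e MG_t\|_{L^p}=\e\,o(t^{-1/p})$.

By \eqref{P3} and \eqref{omega}, $\int_0^T\|h(u)\|_{L^1}ds\lesssim\e^p(1+\Psi(T))\lesssim\e$. So replacing $\Gamma_{t-s}$ by $G_{t-s}$ for $s\le\delta t$ costs $\e\,o(t^{-1/p})$. By \eqref{P1}, the integral containing $S_1$ is $O(\e^pt^{-1/p})$ in $L^p$. Finally, by \eqref{low} and \eqref{P3}, the integral containing $S_0$ over $[\delta t,t]$ is bounded by
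\[ C\e^p(\delta t)^{-1}\int_{\delta t}^t(1+t-s)^{-\frac1p}ds\lesssim\delta^{-1}\e^pt^{-\frac1p}. \]
We choose $t_0$ large and $\e_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
\emph{Lower bound.} Choose $\eta>0$ with $(1+\eta)^{-2/n}-(1+\eta)\theta\ge\frac{1-\theta}2$. Let $F=(1+\eta)\e M$ on $[0,1]$, and let $F$ solve
\[ F'=(1+\eta)c_nF^p\,t^{-1}\mu(t^{-\frac n2})\qquad\text{for }t\ge1 . \]
Then $F(t)^{-2/n}=F(1)^{-2/n}-(1+\eta)\frac{2c_n}n\Psi(t)$. Hence $F$ exists on $[0,T]$, and $F\le K\e$ with $K=M(\frac{1-\theta}2)^{-n/2}$. Put $N=2C_0(\|(\phi,\psi)\|_\A+K)$. We claim that, for small $\e$, the iterates starting from $u_0=z$ satisfy
\begin{equation}\label{ind}
\|u_j-z\|_{X(T)}\le N\e,\qquad\e M+\int_0^t\|h(u_j)\|_{L^1}ds\le F(t)\quad(0\le t\le T).
\end{equation}
For $j=0$ this follows from \eqref{hz}. Assume \eqref{ind} for some $j$. The first bound for $u_{j+1}$ follows from \eqref{P2}, since $D\le K\e$.

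For the second bound, apply Lemma \ref{Lgauss} to $u_j$. Young's inequality gives $\|V(t)\|_{L^p}\le F(t)\|G_{(1-\delta)t}\|_{L^p}$, and $F\ge\e M$. Taking $\delta$ and the tolerance in the lemma small, we find $t_0$, independent of $j$ and $\e$, such that
\[ \|u_{j+1}(t)\|_{L^p}^p\le(1+\eta)c_nF(t)^p\,t^{-1}\qquad(t_0\le t\le T). \]
By \eqref{mu}, $h(u)\le\mu(t^{-n/2})|u|^p+C\omega(t)\rho^{-\kappa}|u|^P$. Also $\|u_{j+1}(t)\|_{L^P}^P\lesssim\e^P\rho^\kappa(1+t)^{-1}$. Therefore
\[ \|h(u_{j+1}(t))\|_{L^1}\le F'(t)+C\e^P\frac{\omega(t)}{1+t}\qquad(t_0\le t\le T). \]
Using \eqref{P3} on $[0,t_0]$, we conclude that
\[ \int_0^t\|h(u_{j+1})\|_{L^1}ds\le F(t)-F(0)+Ct_0\e^p+C\e^P(1+\Psi(T)). \]
The last two terms are $O(\e^p+\e^{1+\kappa})$, so their sum is less than $\eta\e M$ for small $\e$. This proves \eqref{ind}. By Lemma \ref{Lit}, $T_\e>T$ and $\|u-z\|_{X(T)}\le N\e$. In particular $\liminf\e^{2/n}\Psi(T_\e)\ge\theta\Lambda$.

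\emph{Upper bound.} Put $\beta=\frac{1-\theta}2$ and $B_t=\{|x|\le L\sqrt t\}$, where $L$ is so large that $\|G_t\|_{L^p(B_t)}^p\ge(1-\frac\beta4)c_n/t$. Consider
\[ H(t)=\e M+\int_0^t\int_{B_s}h(u)\,dx\,ds . \]
As $\delta\to0$, the ratio $G_{t-s}(x-x')/G_t(x)$ tends to $1$, uniformly for $x\in B_t$, $x'\in B_s$ and $s\le\delta t$. Since $h\ge0$, it follows that $V(t)\ge(1-o(1))H(\delta t)G_t$ on $B_t$. Moreover, $H\ge\e M$, and \eqref{P3} gives $H(t)-H(\delta t)\lesssim\e^p\log\frac1\delta$. We fix $\delta$ small and apply Lemma \ref{Lgauss} to $u=\cN u$ with a small tolerance. For small $\e$ and a new $t_0$ we get
\[ \|u(t)\|_{L^p(B_t)}^p\ge\Big(1-\frac\beta2\Big)c_nH(t)^p\,t^{-1}\qquad(t_0\le t\le T). \]
For every $\tau>0$ we have $h(u)\ge\mu(\tau)(|u|^p-\tau^p)$. We take $\tau=\e^2t^{-n/2}$, so that $\tau^p|B_t|\lesssim\e^{2p}/t$. For small $\e$ this yields
\[ H'(t)\ge(1-\beta)c_nH(t)^p\,t^{-1}\mu(\e^2t^{-\frac n2})\qquad(t_0\le t\le T). \]
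Integrating and using \eqref{shift}, we obtain
\[ H(T)^{-\frac2n}\le(\e M)^{-\frac2n}\big(1-(1-\beta)\theta\big)+O(|\log\e|)\le2(1-\theta)(\e M)^{-\frac2n}. \]

Let $R_0=2(1+L^2)T$, so that $\Psi(R_0)=\Psi(T)+O(1)$. For $R_0\le R<T_\e$ and small $\e$ we have $I(R)\ge H(T)-\e M$ and $J(R)\ge\e M/2$. Hence
\[ \tfrac12I(R)+J(R)\ge\tfrac12H(T)\ge d:=\tfrac12\e M\big(2(1-\theta)\big)^{-\frac n2}. \]
Either $T_\e\le R_0$, or Lemma \ref{Ltest} applies. In both cases
\[ \limsup_{\e\to0}\e^{\frac2n}\Psi(T_\e)\le\theta\Lambda+C(1-\theta)M^{-\frac2n}, \]
with $C$ independent of $\theta$. Letting $\theta\to1$ in the two bounds completes the proof.
\end{proof}

\section{Appendix}

Here we construct the periodic data used in Section \ref{S3}. They are very small in $L^1$, while their linear evolution is not. The proof uses the classical method of random signs. Let $\T=(\R/4\mathbb Z)^n$.

\begin{lem}\label{Lpat}
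Let $n\ge2$ and $k_0\in\mathbb N$. There are $c,C>0$ such that, for every large integer $\lambda$, some real $g\in C^\infty(\T)$ satisfies
\[ \|g\|_{L^1(\T)}\le C\lambda^{-\frac{n-1}2},\qquad\|g\|_{H^k(\T)}\le C\lambda^k\quad(0\le k\le k_0),\qquad\int_{1/2}^1\int_\T|U|\,dx\,dt\ge c . \]
Here $U$ is the periodic solution to $U_{tt}-\Delta U+U_t=0$ with data $(g,0)$.
\end{lem}
\begin{proof}
Take a real $g_0=\partial_1g_1\not\equiv0$, where $g_1$ is smooth and supported in the unit ball, and put $f(x)=\lambda^{(n-1)/2}g_0(\lambda x)$. Let $X_1,\dots,X_\lambda$ be uniformly distributed points of $\T$ and let $e_1,\dots,e_\lambda$ be symmetric random signs, all independent. Define
\[ g(x)=\sum_{i=1}^\lambda e_if(x-X_i). \]
The $L^1$ bound follows from the triangle inequality. We have $\|f\|_{H^k(\T)}^2\lesssim\lambda^{2k-1}$ for $-1\le k\le k_0$; the case $k=-1$ uses $g_0=\partial_1g_1$. By orthogonality of the signs,
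\[ \Sigma:=\sum_{k=-1}^{k_0}\lambda^{-2k}\|g\|_{H^k(\T)}^2\qquad\text{satisfies}\qquad\E\Sigma\le C_2 . \]

Let $t\in[\frac12,1]$ and $w(t)=\cos(t|\nabla|)f$. This function is supported in $|x|\le\frac32$, so it is the same on $\T$ and on $\R^n$. The classical bound $\|\cos(s|\nabla|)g_0\|_{L^\infty}\lesssim s^{-(n-1)/2}$ gives $\|w(t)\|_{L^\infty}\lesssim1$. By the Riemann--Lebesgue lemma, $\lambda\|w(t)\|_{L^2}^2\to\frac12\|g_0\|_{L^2}^2$ as $\lambda\to\infty$, uniformly in $t$. Hence $W=\cos(t|\nabla|)g=\sum_ie_iw(t,x-X_i)$ satisfies, at every point $(t,x)$,
\[ \E W^2=4^{-n}\lambda\|w(t)\|_{L^2}^2\approx1,\qquad\E W^4\le3(\E W^2)^2+4^{-n}\lambda\|w(t)\|_{L^4}^4\lesssim1 . \]
H\"older's inequality gives $\E|W|\ge(\E W^2)^{3/2}(\E W^4)^{-1/2}\gtrsim1$. Thus $Y=\int_{1/2}^1\int_\T|W|$ has $\E Y\ge c_0>0$, and some realization satisfies
\[ Y\ge\frac{c_0}2+\frac{c_0}{2C_2}\,\Sigma . \]
Since $Y\lesssim\|g\|_{L^2}\le\Sigma^{1/2}$, this realization has $\Sigma\lesssim1$ and $Y\ge c_0/2$.

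Finally, $\widehat S+\partial_t\widehat S=e^{-t/2}\cos(t|\xi|)+O(\jap\xi^{-1})$ for $0\le t\le1$. Therefore
\[ \|U(t)-e^{-t/2}W(t)\|_{L^2(\T)}\lesssim\|g\|_{H^{-1}(\T)}\lesssim\lambda^{-1}, \]
and the lower bound for $U$ follows for large $\lambda$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} H. Brezis, P. Mironescu, Gagliardo--Nirenberg inequalities and non-inequalities: the full story. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1355--1376.
\bibitem{CG} W. Chen, G. Girardi, Sharp lifespan estimates for semilinear fractional evolution equations with critical nonlinearity. arXiv:2412.10022.
\bibitem{EGR} M. R. Ebert, G. Girardi, M. Reissig, Critical regularity of nonlinearities in semilinear classical damped wave equations. Math. Ann. 378 (2020), 1311--1326; arXiv:1904.02939.
\bibitem{FS} J. J. F. Fournier, J. Stewart, Amalgams of $L^p$ and $\ell^q$. Bull. Amer. Math. Soc. 13 (1985), 1--21.
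\bibitem{F} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$. J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.
\bibitem{G} G. Girardi, Critical non-linearity for some evolution equations with Fujita-type critical exponent. NoDEA Nonlinear Differential Equations Appl. (2024).
\bibitem{HKN} N. Hayashi, E. I. Kaikina, P. I. Naumkin, Damped wave equation with super critical nonlinearities. Differential Integral Equations 17 (2004), 637--652.
\bibitem{IIOW} M. Ikeda, T. Inui, M. Okamoto, Y. Wakasugi, $L^p$-$L^q$ estimates for the damped wave equation and the critical exponent for the nonlinear problem with slowly decaying data. Commun. Pure Appl. Anal. 18 (2019), 1967--2008.
\bibitem{IS} M. Ikeda, M. Sobajima, Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method. Nonlinear Anal. 182 (2019), 57--74.
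\bibitem{IT} R. Ikehata, K. Tanizawa, Global existence of solutions for semilinear damped wave equations in $\R^N$ with noncompactly supported initial data. Nonlinear Anal. 61 (2005), 1189--1208.
\bibitem{LZ} N.-A. Lai, Y. Zhou, The sharp lifespan estimate for semilinear damped wave equation with Fujita critical power in higher dimensions. J. Math. Pures Appl. 123 (2019), 229--243.
\bibitem{Mi} A. Miyachi, On some estimates for the wave equation in $L^p$ and $H^p$. J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 331--354.
\bibitem{N} T. Narazaki, $L^p$-$L^q$ estimates for damped wave equations and their applications to semi-linear problem. J. Math. Soc. Japan 56 (2004), 585--626.
\bibitem{Pe} J. C. Peral, $L^p$ estimates for the wave equation. J. Funct. Anal. 36 (1980), 114--145.
\bibitem{TD} T. L. Tang, D. V. Duong, On the asymptotic profile of solutions to semilinear damped wave equations with critical nonlinearities. arXiv:2509.19835.
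\bibitem{TY} G. Todorova, B. Yordanov, Critical exponent for a nonlinear wave equation with damping. J. Differential Equations 174 (2001), 464--489.
\bibitem{Z} Q. S. Zhang, A blow-up result for a nonlinear wave equation with damping: the critical case. C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 109--114.
\end{thebibliography}

\end{document}
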